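\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\ul}{\underline}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\begin{document}
\begin{abstract}
A holomorphic disc contained in a smooth generic manifold propagates CR
extendibility to every boundary point at which it is H\"older continuous.
No condition on its shape, on the exponent or on the type of the manifold
is needed, and no weaker modulus of continuity suffices. For manifolds of
class $C^k$, sectors of angle $\alpha\pi$ are always propagators if and only
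if $\alpha\ge\frac1k$, whereas a disc with H\"older exponent $c/\log k$
may fail to be one.
\end{abstract}
\title[Propagation to the boundary of a H\"older disc]
{Propagation of CR extendibility to the boundary of a H\"older disc}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
By a theorem of Hanges and Treves \cite{HT}, a connected complex curve in a
real hypersurface $M$ carries holomorphic extendibility from any of its points
to any other. Tr\'epreau \cite{Tr} and Tumanov \cite{Tu} describe how the
directions of extension are transported in higher codimension. We ask whether
the transport reaches a boundary point $p$ of the curve. The nonsmooth discs
of Zaitsev and Zampieri \cite{ZZ} handle corners wider than $\frac\pi2$.
Baracco and Pinton \cite{BP} treat narrower corners: a sector of angle
$\alpha\pi$ is a propagator at its vertex if $\alpha>\frac1k$, $M$ is
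$C^{k+3}$, and $M$ has weighted vanishing order $\ge k$ at $p$. Pinton
\cite{P} treats cusps in hypersurfaces of infinite type, and Baracco, Khanh
and Zampieri \cite{BKZ} treat real lines in exponentially degenerate ones.
In these works a thinner set is paid for by a flatter manifold.

We show that for sectors, and in fact for arbitrary H\"older discs, no
flatness has to be assumed. What matters is regularity: the hypersurfaces of
\cite{BP} in which narrow sectors fail to propagate are not of class $C^k$.

As in \cite{Tu} and \cite{BP}, we begin by pushing a piece of the boundary of
a disc $A$ into the given extension. This produces an extension of height
about $t$ at $A(1-t)$, a point whose distance from $p=A(1)$ may be
$t^\alpha\gg t$. For a sector, a shift of the Taylor expansion covers this
distance. A general disc has no expansion at $p$. We polarize the equations
of $M$ along long pieces of the disc, in the spirit of Diederich and
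Forn\ae ss \cite{DF}, and replace each piece by algebraic curves of bounded
degree that lie very close to $M$. Along these curves the height drops only
by a constant factor, however long the piece is.

We fix some terminology. Let $M\subset\C^n$ be a generic submanifold and
$N_q=T_q\C^n/T_qM$. An \emph{extension} of $M$ at $q$ is a $C^1$ manifold $M'$
whose boundary is a neighborhood of $q$ in $M$. Its \emph{direction} is an
inward vector $v\in N_q$, defined up to a positive factor. CR functions are
continuous, up to the boundary if there is one. A \emph{disc in $M$} is a
continuous map $A:\bar\Delta\to M$ holomorphic in the unit disc $\Delta$.

\begin{Def}\label{def}
Extendibility \emph{propagates} along $A$ from $q$ to $p$ if there is a linear
isomorphism $\Pi:N_q\to N_p$, preserving the orientation of the normal bundle
along $A$, with the following property. For every extension $M'$ at $q$ with
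direction $v$ and every $\eta>0$, there is an extension $M''$ at $p$, with
direction within $\eta$ of $\Pi v$, such that each CR function on $M$ with a
CR extension to $M'$ has a CR extension to $M''$.
\end{Def}

In particular, $s$ independent directions at $q$ give $s$ independent
directions at $p$, which is the conclusion in \cite{BP}. For a hypersurface,
the side of holomorphic extension is preserved. Our main result is the
following.

\begin{Thm}[H\"older discs]\label{main}
Let $M\subset\C^n$ be a generic submanifold of class $C^\infty$. Let $A$ be a
disc in $M$ such that $|A(\tau)-A(1)|\le C|1-\tau|^\alpha$ for some $\alpha>0$.
Then extendibility propagates from every point of $A(\Delta)$ to $A(1)$.
It suffices that $M$ be $C^k$ for a finite $k=k(\alpha,n)$.
\end{Thm}

For sectors we determine the exact regularity. Take coordinates
$(z,w)\in\C^d\times\C^{n-d}$, $z=x+iy$, in which $p=0$ and $M$ is given by
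$y=h(x,w)$, with $h(0)=0$ and $dh(0)=0$. Let
$S_\alpha=\{(1-\tau)^\alpha:\tau\in\Delta\}$, $0<\alpha<2$. As in \cite{BP},
an \emph{analytic sector} of angle $\alpha\pi$ with vertex $p$ is the image of
a continuous map $\Sigma:\bar S_\alpha\to M$ of the form
$\Sigma(\zeta)=(g(\zeta),\zeta w_o)$, with $g$ holomorphic in $S_\alpha$ and
$g(0)=0$.

\begin{Thm}[Sectors]\label{sector}
Let $M$ be generic of class $C^k$, $k\ge2$, and let it contain an analytic
sector of angle $\alpha\pi$ with $\alpha\ge\frac1k$. Then extendibility
propagates from every point of the sector to the vertex.
\end{Thm}

Compared with \cite{BP}, this removes the hypothesis on the vanishing order,
saves three derivatives and includes the critical angle. Both theorems are
sharp, and the threshold of the second does not carry over to the discs of
the first.

\begin{Thm}[Sharpness]\label{sharp}
In each of the following cases there are a hypersurface $M$, a disc $A$ in
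$M$, and a CR function that extends holomorphically to both sides of $M$ at
every point of $A(\Delta)$ but to only one side at $A(1)$.
\begin{enumerate}
\item[(i)] $M\subset\C^2$ is $C^k$ and $A$ is an analytic sector of angle
$\alpha\pi$, for any given $k\ge2$ and $\alpha<\frac1k$.
\item[(ii)] $M\subset\C^2$ is $C^\infty$ and
$|A(\tau)-A(1)|\le\mathfrak m(|1-\tau|)$, for any given function $\mathfrak m$
with $\inf_{0<s\le2}\mathfrak m(s)s^{-\alpha}>0$ for all $\alpha>0$.
\item[(iii)] $M\subset\C^5$ is $C^k$ and
$|A(\tau)-A(1)|\le C|1-\tau|^{c/\log k}$, for any given $k\ge2$, where $c>0$
is an absolute constant.
\end{enumerate}
\end{Thm}

Thus the least admissible $k(\alpha,5)$ grows at least exponentially in
$1/\alpha$. We do not determine its exact growth.

In \S2 we introduce bumps, which measure the size of an extension, and move
them along discs. In \S3 we turn a bump into a manifold with boundary. In \S4
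we produce a bump near the vertex and prove Theorem~\ref{sector}. The discs
in algebraic curves are constructed in \S5, and the proof of
Theorem~\ref{main} is completed in \S6. The examples are in \S7.

\section{Analytic discs attached to a family of graphs}
We assume $d<n$, since otherwise all discs in $M$ are constant. For $Z=(z,w)$
we write $\ul Z=(x,w)$ and $\rho(Z)=y-h(\ul Z)$, and we identify normal spaces
with $\R^d$ by $d\rho$. Fix $\alpha\in(0,1]$. The parameter $t>0$ will tend
to $0$, and
$$\gamma=\alpha/8,\qquad L=\log(1/t).$$
Constants, including those implied by $\lesssim$, are independent of $t$.

Cutting $h$ off outside a small ball $U$ about $0$, we may suppose that it is
$C^2$ with compact support and that $|dh|\le\eps_0$, where $\eps_0$ is small in
terms of $n$ and $\alpha$. Then
\begin{equation}\label{quad}
|h(X+Y)-h(X)|\lesssim|X||Y|+|Y|^2 .
\end{equation}

\subsection{Bishop's equation in $L^2$}
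Let $S$ be $\partial\Delta$ with normalized measure, or $\R$. Let $T$ be the
Hilbert transform, so that $-TF+iF$ extends holomorphically to $\Delta$ or to
the upper half plane. On the circle, $T_\zeta$ is the transform normalized to
vanish at $\zeta$, and $T=T_0$. We have $\|T\|_{L^2\to L^2}\le1$. Splitting the
singular integral at distances $s<\frac12$ and $1$ gives
\begin{equation}\label{log}
\|TF\|_\infty\lesssim\|F\|_2+\|F\|_\infty\log(1/s)+s^{1/2}\|F'\|_2 .
\end{equation}

\begin{Lem}\label{bishop}
Let $\F(b,s,\xi)\in\R^d$ be $C^1$ in a parameter $b$, in $s\in S$ and in
$\xi\in\R^d$, with $|\F_\xi|\le\frac12$. Suppose that for a compact
$S_0\subset S$, locally uniformly in $b$,
$$|\F(b,s,0)|+|\F_s|\le C\,1_{S_0}(s),\qquad|\F_b|\le C(1_{S_0}(s)+|\xi|).$$
Then the system $\xi=-TF$, $F=\F(b,\cdot,\xi)$ has a unique solution in $L^2$.
It lies in $W^{1,2}$, with $\|F'\|_2\le2\|\sup_\xi|\F_s|\|_2$. As an element of
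$L^2$ it is a $C^1$ function of $b$, with $\|\partial_bF\|_2\le2\|\F_b\|_2$.
\end{Lem}
\begin{proof}
The map $F\mapsto\F(b,\cdot,-TF)$ is a $\frac12$-contraction of $L^2$.
Comparing $F$ with its translates gives the bound on $F'$. Comparing two values
of $b$ gives continuity in $b$. A difference quotient of $F$ in $b$ equals
$(I+aT)^{-1}f$, where $a$ is an average of values of $\F_\xi$ and $f\to\F_b$
in $L^2$. We have $|a|\le\frac12$, and $a\to\F_\xi$ locally in measure. Hence
the Neumann series converges strongly, and
$\partial_bF=(I+\F_\xi T)^{-1}\F_b$. The same argument shows that this is
continuous in $b$.
\end{proof}

By a M\"obius map the lemma applies to $T_\zeta$, $\zeta\in\Delta$, with the
harmonic measure at $\zeta$. We also record that if $x=x^0-Ty$ and
$y=\tilde H(\tau,x)$ on the circle, with $|\tilde H_x|\le\frac12$, then the
mean $y^0$ of $y$ satisfies
\begin{equation}\label{lip}
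|\partial y^0/\partial x^0|\le\tfrac12 .
\end{equation}
Indeed, with dots for variations,
$\|\dot x\|_2^2-|\dot x^0|^2=\|\dot y\|_2^2-|\dot y^0|^2$. Thus
$|\dot y^0|^2\le|\dot x^0|^2-\frac34\|\dot x\|_2^2\le\frac14|\dot x^0|^2$.

\subsection{Polynomial approximation}
Let $U'$ be a ball concentric with $U$ and smaller by a suitable dimensional
factor. Let $M'$ be an extension at $q$, where $\ul q\in U'$, with direction
$v$. We can write it as $y=h(X)+\psi(\sigma,X)$, $\sigma\ge0$, with
$\psi\in C^1$, $\psi(0,X)=0$ and $\psi_\sigma(0,\ul q)=v$. Take a cutoff
$\chi_0$ with small support, equal to $1$ near $\ul q$, and a small
$\lambda_0>0$. All cutoffs are smooth with values in $[0,1]$. Put
\begin{equation}\label{K}
\begin{gathered}
H_0(\lambda,X)=h(X)+\psi(\lambda\lambda_0\chi_0(X),X),\\
K=\{(x+iH_0(\lambda,X),w):\ X=(x,w)\in\bar U',\ 0\le\lambda\le1\}.
\end{gathered}
\end{equation}
For small $\lambda_0$ we have $|\partial_XH_0|\le2\eps_0$.

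\begin{Lem}\label{BT}
A CR function $f$ on $M\cup M'$ is a uniform limit of polynomials on $K$.
Hence it has a CR extension to every extension of $M$ over $U'$ that is
contained in the polynomial hull $\hat K$.
\end{Lem}
\begin{proof}
The graph $M_\lambda$ of $H_0(\lambda,\cdot)$ over $U$ bounds, together with
$M$, a region of $M'$. By Stokes' formula $f\,dZ$ is closed on $M_\lambda$,
where $dZ=dz\wedge dw$ is the holomorphic volume form. By the Baouendi--Treves
theorem \cite{BT}, for a fixed cutoff $\chi$ in $U$ and each small $c$, the
entire functions
$$f_j(Z)=(j/\pi)^{n/2}\int_{M_\lambda\cap\{\Im w=c\}}
e^{-j\sum(Z_i-Z_i')^2}\chi f\,dZ'$$
converge uniformly to $f$ on the part of $M_\lambda$ over $\bar U'$. Recall
the reason: closedness allows one to move the slice through $Z$ with an
exponentially small error, and on that slice the kernel is an approximate
identity. This needs only a $C^1$ graph of small slope, and it is uniform in
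$\lambda$. Choose $c$ so that the slice misses $\supp\chi_0$. Then $f_j$ is
independent of $\lambda$.
\end{proof}

\subsection{Bumps}
Fix $K$, and a closed ball $W\subset\{v\in\R^d:\frac12\le|v|\le2\}$. Write
$[a,b]W$ for the convex set $\{sv:a\le s\le b,\ v\in W\}$.

\begin{Def}
A \emph{bump} at scale $t$, with center $X_c$, radius $r$, height
$\epsilon\le t$, error $e$ and slope $\Lambda\ge1$, is a $C^1$ map
$H:[0,1]\times B(X_c,r)\to\R^d$ such that, with $\phi=H-h$,
\begin{enumerate}
\item[(a)] $\phi(0,X)=0$ and $(x+iH(\lambda,X),w)\in\hat K$;
\item[(b)] $|H_x|\le\frac12$ and $|dH|\le\Lambda$;
\item[(c)] $\phi(\lambda,X)$ is within $e$ of $[0,t]W$, and $\phi(1,X)$ is
within $e$ of $[\epsilon,t]W$.
\end{enumerate}
\end{Def}

Our bumps will be swept out by centers of discs, a device that goes back to
Boggess and Polking \cite{BoP}. Fix smooth functions $\mu,\nu:[0,1]\to[0,1]$
of $\lambda$, with $\mu(0)=0$, $\mu=1$ on $[\frac13,1]$, $\nu=0$ on
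$[0,\frac23]$ and $\nu(1)=1$. The first will inflate a disc and the second will
lift its boundary. Let $\kappa_r:\R^d\to B(0,r/2)$ be smooth, $1$-Lipschitz,
and the identity on $B(0,r/4)$.

\begin{Pro}\label{move}
Let $t$ be small. Suppose there is a bump with center $X_c$, radius
$r\in[\frac12t^{1-\gamma},t^{1-\gamma}]$, height $\epsilon$, error $e\le t$
and slope $\Lambda\le\exp(L^4)$. Let $\beta=(\beta_z,\beta_w)$ be holomorphic
near $\bar\Delta$, with
$$|\beta|\le t^{4\gamma},\qquad|\rho\circ\beta|\le t^2,\qquad
|\beta'|\le\exp(3L^2)\quad\text{on }\bar\Delta,$$
and let $|\ul\beta-X_c|\le t$ on a subset of $\partial\Delta$ of measure
$\ge c$. Then there is a bump with center $\ul\beta(0)$, radius
$r-t^{1-\gamma/2}$, height $c\epsilon$, error $e+t^{1+2\gamma}$ and slope
$\Lambda\exp(4L^2)$.
\end{Pro}
\begin{proof}
Put $r'=t^{1-\gamma/2}$. Let $\chi(\tau)$ be a fixed cutoff function of
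$|\ul\beta(\tau)-X_c|/t$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.
For $Y=(Y_x,Y_w)$ with $|Y|<r-r'$, solve $\xi=-TF$ with
$$F(\tau)=H\big(\nu\chi(\tau),\,\ul\beta(\mu\tau)+Y+(\kappa_{r'}(\xi),0)\big)
-\Im\beta_z(\mu\tau).$$
On the support of $\nu\chi$ we have $\mu=1$, and the second argument lies in
$B(X_c,r)$. Elsewhere $H(0,\cdot)$ means $h$. So Lemma~\ref{bishop} applies,
with $b=(\lambda,Y)$.

By \eqref{quad}, $F=\phi+O(t^{1+3\gamma})$, with $\phi$ evaluated at the same
arguments as $H$. Thus $|F|\le4t$. Also $\|F'\|_2\le\exp(2L^4)$. By
\eqref{log}, $\|\xi\|_\infty\lesssim tL^4$, and so $\kappa_{r'}(\xi)=\xi$.
The disc $\beta(\mu\tau)+(Y_x+\xi+iF,Y_w)$ therefore has its boundary, and
hence its center, in $\hat K$. Define
$$H^+(\lambda,\ul\beta(0)+Y)=\Im\beta_z(0)+\int F .$$
For $\lambda=0$ the disc is constant, so (a) holds. Lemma~\ref{bishop} and
\eqref{lip} give (b). Finally $H^+-h=\int\phi+O(t^{1+3\gamma})$ by
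\eqref{quad}, and $\chi=1$ on a set of measure $\ge c$. This gives (c).
\end{proof}

\section{From bumps to extended manifolds}
\begin{Pro}\label{final}
Suppose that for every small $t$ there is a bump with center $0$, radius
$r=\frac14t^{1-\gamma}$, slope $\le\exp(L^4)$, height $\epsilon$ and error $e$,
where $e+t^2=o(\epsilon)$ as $t\to0$. Then $\hat K$ contains extensions of $M$
at $0$ with directions arbitrarily close to the set $W$.
\end{Pro}
\begin{proof}
We work on $S=\R$. Let $\chi$ be a cutoff supported in $(-2,2)$ and equal to
$1$ on $[-1,1]$. For $X=(x,w)$ with $|X|<r/2$, solve $\xi=-TF$ with
$$F(s)=H(\chi(s),x+\kappa_r(\xi),w)-h(X).$$
Lemma~\ref{bishop} applies because $h\in C^2$. Since $|\phi|\le3t$, we get
$\|\xi\|_2\le\|F\|_2\lesssim t$, and \eqref{quad} gives $\|F\|_\infty\le4t$.
By \eqref{log}, $\|\xi\|_\infty\lesssim tL^4$, so $\kappa_r(\xi)=\xi$.

The holomorphic extension of $\xi+iF$ is
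$f_X(\zeta)=\frac1\pi\int F(s)(s-\zeta)^{-1}ds$. It is continuous on the closed
upper half plane and vanishes at $\infty$. By the maximum principle,
$$\Psi(X,\sigma)=(x+ih(X)+f_X(i/\sigma),w)\in\hat K\qquad(\sigma\ge0),$$
and $\Psi(\cdot,0)$ parametrizes $M$.

We check that $\Psi$ is $C^1$ up to $\sigma=0$. The derivative $\partial_XF$
is continuous in $X$ with values in $L^2$. Hence $\partial_Xf_X(i/\sigma)$ is
continuous and $O(\sqrt\sigma)$. Next, put $a=h_x(X)$ and $g=F-a\xi$. Then
$g=\phi+O(|\xi|^2)$ is continuous in $X$ with values in $L^1$, and it is the
imaginary part of $(I-ia)f_X$ on $\R$. Therefore
$$\partial_\sigma f_X(i/\sigma)
=(I-ia)^{-1}\frac1\pi\int\frac{-i\,g(s)}{(\sigma s-i)^2}\,ds,$$
which is continuous up to $\sigma=0$.

At $(X,\sigma)=(0,0)$ this derivative is $\frac i\pi\int g$. By (c), $\int g$
lies within $4e+O(t^2)=o(\epsilon)$ of $[2\epsilon,4t]W$. So for small $t$ the
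map $\Psi$ is an immersion at $(0,0)$, and it parametrizes the required
extension.
\end{proof}

\section{Approach to the vertex}
We call a disc $A$ in $M$ \emph{$\alpha$-small} if $A(1)=0$ and
$|A'(\tau)|\le\delta|1-\tau|^{\alpha-1}$. Here $\delta$ is small in terms of
$\alpha$, $U'$ and $\|h\|_{C^2}$. It can be chosen locally uniformly with
respect to the point of $M$ taken as origin. An \emph{approximation} of $A$
with \emph{defect} $e_t$ is a family $B_t=(z_t,w_t)$, holomorphic near
$\bar\Delta$ and converging uniformly to $A$, such that on $\bar\Delta$
$$|B_t|\lesssim(|1-\tau|+t)^\alpha,\qquad
|w_t'|\le3\delta(|1-\tau|+t)^{\alpha-1},\qquad|\rho\circ B_t|\le e_t .$$
For example, $A((1-t)\tau)$ is an approximation with defect $0$.

\begin{Pro}\label{first}
For each $\alpha$-small disc $A$ there is a matrix $\Pi_A$, with
$|\Pi_A-I|\le\frac14$, that has the following property. Let $B_t$ be an
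approximation of $A$, let $M'$ be an extension at $q=A(-1)$ with unit direction
$v$, and let $W=\bar B(\Pi_Av,\eta)$, $0<\eta\le\frac14$. Then $K$ in
\eqref{K} and $c_0>0$ can be chosen so that for every small $t$ there is a
bump with center $\ul{B_t}(1-t)$, radius $t^{1-\gamma}$, height $c_0t$, error
$O(e_t+t^{1+\gamma})$ and slope $O(1/t)$.
\end{Pro}
\begin{proof}
Let $\ell=1+\alpha$, so that $|1-\tau|^{\alpha-1}\in L^\ell(\partial\Delta)$.
The space $W^{1,\ell}(\partial\Delta)$ is an algebra, compactly embedded in
$C^0$, on which the $T_\zeta$ are uniformly bounded for $\zeta\in\bar\Delta$.
Since $\|h_x(\ul A)\|_{W^{1,\ell}}\lesssim\delta$, the equation
$G_A=I+T_1(G_Ah_x(\ul A))$ has a unique solution in this space, and
$G_A=I+O(\delta)$. This is Tumanov's matrix \cite{Tu}. We set $\Pi_A=G_A(-1)$.

Choose $\chi_0$ so that $\psi(\sigma,X)/\sigma$ is within $\eta/10$ of $v$ for
$X\in\supp\chi_0$ and small $\sigma$. Choose a cutoff $\chi_1$ on
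$\partial\Delta$ with $\chi_1(-1)=1$, supported so close to $-1$ that, for
$\tau\in\supp\chi_1$, we have $\chi_0=1$ near $\ul A(\tau)$ and
$|G_A(\tau)-\Pi_A|\le\eta/10$.

\emph{The discs.} Let $\zeta=1-t$, let $\omega$ be the harmonic measure at
$\zeta$, and put $\beta(\tau)=B_t(\zeta+\mu(\tau-\zeta))$. Since
$1-\zeta-\mu(\tau-\zeta)=(1-\mu)t+\mu(1-\tau)$, we have
$$|\beta_w'|\le3\delta|1-\tau|^{\alpha-1},\qquad
|\beta|\lesssim(|1-\tau|+t)^\alpha .$$
The second bound gives
$\|\beta\|^2_{L^2(\omega)}\lesssim\int(|1-\tau|+t)^{\alpha/2}d\omega
\lesssim t^{4\gamma}$.
For $X^0=(x^0,w^0)=\ul\beta(\zeta)+Y$ with $|Y|<t^{1-\gamma}$, solve
$$w=\beta_w+Y_w,\qquad y=H_0(\nu\chi_1,x,w),\qquad x=x^0-T_\zeta y,$$
and define $H(\lambda,X^0)=\int y\,d\omega$. We have
$|y'|\le2\eps_0(|x'|+|w'|)+C\lambda_0|\chi_1'|$ and $x'=-Ty'$. By M.~Riesz's
theorem, $\|x'\|_\ell\lesssim\delta$ once $\lambda_0$ is small. Thus $(x,w)$
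stays in $U'$ and the disc is attached to $K$. This proves (a).
Lemma~\ref{bishop} and \eqref{lip} give (b), with slope $O(1/t)$.

\emph{The case $\nu=0$.} Put $\xi=x-\Re\beta_z-Y_x$ and $F=y-\Im\beta_z$. Then
$\xi=-T_\zeta F$, and by \eqref{quad}
$$|F|\le\tfrac12|\xi|+e_t+C(|\beta||Y|+|Y|^2).$$
Hence $\|F\|_{L^2(\omega)}\lesssim e_t+t^{1+\gamma}$. The same bound holds for
$\Im\beta_z(\zeta)-h(X^0)$, and therefore for $H-h$.

\emph{The case $\nu>0$.} Now $\mu=1$. Let $(x^*,y^*)$ be the solution with
$\mu=1$, $\nu=0$ and the same $X^0$. Put $\xi=x-x^*$ and $F=y-y^*$. Then
$\xi=-T_\zeta F$ and $F=a\xi+\phi_0$, where
$$a=\int_0^1h_x(x^*+s\xi,w)\,ds,\qquad
\phi_0=\psi(\nu\lambda_0\chi_1\chi_0(x,w),x,w).$$
Since $\|a\|_{W^{1,\ell}}\lesssim\delta$, we can solve $G=I+T_\zeta(Ga)$.
The operator $T_\zeta$ is antisymmetric in $L^2(\omega)$, so
$\int GF\,d\omega=\int F\,d\omega+\int Ga\xi\,d\omega$. That is,
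\begin{equation}\label{G}
\int F\,d\omega=\int G\phi_0\,d\omega .
\end{equation}

As $(t,\lambda_0)\to0$, the functions $x$ and $x^*$ tend uniformly to the
$x$-component of $A$, uniformly in $\nu$ and $Y$. Indeed, by compactness they
have limit points. These are $O(\delta)$ in $W^{1,\ell}$ and solve
$x=-T_1h(x,A_w)$. Such a solution is unique, because the difference of two
satisfies $\xi=-T_1(\tilde a\xi)$ with
$\|\tilde a\|_{W^{1,\ell}}\lesssim\delta$. In the same way $G\to G_A$
uniformly.

Fix a small $\lambda_0$. Then $G\phi_0\in\nu\lambda_0\chi_1W$ at every point of
$\partial\Delta$, for all small $t$. Since $\int\chi_1d\omega$ is comparable
to $t$, \eqref{G} and the case $\nu=0$ give (c).
\end{proof}

\begin{Cor}\label{cor}
If an $\alpha$-small disc has an approximation with defect $o(t)$ and with
$B_t(1-t)=O(t)$, then extendibility propagates from $A(-1)$ to $A(1)$.
\end{Cor}
\begin{proof}
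Restrict the bump of Proposition~\ref{first} to $B(0,\frac14t^{1-\gamma})$, and
apply Proposition~\ref{final} and Lemma~\ref{BT}. Note that $\det\Pi_A>0$.
\end{proof}

The corollary applies to every $1$-small disc, with $B_t(\tau)=A((1-t)\tau)$.
Propagation in the sense of Definition~\ref{def} is transitive. A finite chain
of $1$-small discs therefore gives the known interior result
\cite{HT,Tu}, in the form we need:
\begin{equation}\label{interior}
\text{extendibility propagates between any two points of $A(\Delta)$}
\end{equation}
for every disc $A$ in a generic manifold of class $C^2$.

\begin{proof}[Proof of Theorem~\ref{sector}]
Differentiating $\Im g=h(\Re g,\zeta w_o)$ in $\zeta$ gives
$(I-ih_x)g'=2ih_ww_o$. So $g'$ is a $C^{k-1}$ function of $(g,\zeta)$. By
induction, the derivatives of $\Sigma$ up to order $k$ are continuous on the
closed sector. A boundary point other than the vertex is joined to an interior
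point by a $1$-small disc, the image of a round disc internally tangent to
$S_\alpha$. By \eqref{interior}, it is then enough to treat the disc
$$A(\tau)=\Sigma(\zeta(\tau)),\qquad\zeta(\tau)=\varrho(1-\tau)^{1/k}.$$
For small $\varrho$ it lies in the sector and is $\frac1k$-small. The image of
$\zeta(\cdot)$ is convex.

Let $\Sigma_\zeta(u)=\sum_{j\le k}\Sigma^{(j)}(\zeta)u^j/j!$. The function
$\rho\circ\Sigma_\zeta$ has the same $k$-jet at $u=0$ as
$\rho\circ\Sigma(\zeta+u)\equiv0$, and its derivatives of order $k$ are
equicontinuous as $\zeta$ varies. Hence
$\rho\circ\Sigma_\zeta(u)=o(|u|^k)$ uniformly in $\zeta$. Put
$$\zeta_t=\zeta((1-t)^2),\qquad B_t(\tau)=\Sigma_{\zeta((1-t)\tau)}(-\zeta_t).$$
We have $\zeta_t^k\lesssim t$ and $w_t=(\zeta((1-t)\tau)-\zeta_t)w_o$. So $B_t$
is an approximation of $A$ with defect $o(t)$. By Taylor's formula
$B_t(1-t)=\Sigma(0)+O(\zeta_t^k)=O(t)$, and Corollary~\ref{cor} applies.
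\end{proof}

\section{Analytic discs in polynomial polyhedra}
Friedland and Yomdin \cite{FY} join points of algebraic hypersurfaces by chains
of charts whose length is logarithmic in a degeneration parameter. We need
chains of bounded length, with harmonic measures bounded below. We obtain them
by enlarging the polyhedron by a power of $t$.

For a polynomial map $P:\C^n\to\C^D$ of degree $\le N$, let
$$V(r)=\{Z:\ |Z|\le r,\ |P(Z)|\le r\}.$$

\begin{Pro}\label{alg}
There are $J$, $c\in(0,1)$ and $t_0>0$, depending only on $n,N,D,\gamma$, with
the following property. Let $t<t_0$, and let $a,b$ lie in one connected
component of $V(1)$. Then there are points $a=a_0,\dots,a_J=b$ and maps
$\beta_1,\dots,\beta_J$, holomorphic near $\bar\Delta$, such that
$$\beta_j(\bar\Delta)\subset V(t^{-2\gamma}),\qquad
|\beta_j'|\le\exp(3L^2),\qquad|\beta_j(0)-a_j|\le t^2,$$
and $|\beta_j-a_{j-1}|\le t^2$ on a subset of $\partial\Delta$ of measure
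$\ge c$.
\end{Pro}
\begin{proof}
In this proof all constants depend only on $n,N,D,\gamma$.

\emph{Step 1: algebraic arcs.} The sets $V(1)$ form a semialgebraic family,
parametrized by the coefficients of $P$. By Hardt's triviality theorem and
triangulation \cite[Ch.~9]{BCR}, $a$ and $b$ are joined in $V(1)$ by a
semialgebraic path of bounded complexity. Divide it into boundedly many arcs
$\Gamma:[s_0,s_1]\to V(1)$, each parametrized by a real coordinate or its
negative, with $|\Gamma'|\le\sqrt{2n}$. The components of $\Gamma$ are
algebraic functions of bounded degree. Subdivide again at the real parts of
their singular points. Then $\Gamma$ continues holomorphically to the strip
$s_0<\Re s<s_1$.

Let the $a_j$ be the endpoints of the arcs, repeated if necessary to obtain a
fixed number $J$. We construct one disc for each arc. If $s_1-s_0<4t^3$, a
constant disc will do. Otherwise put $a'=s_0+t^3$ and $b'=s_1-t^3$.

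Let $\mathcal X$ be the compact Riemann surface of $\Gamma$. It contains the
strip as a sheet. Its genus is bounded, and so is the number of poles of
$f=(s,\Gamma,P\circ\Gamma)$, counted with multiplicity. The function
$u=\log(|f|/2)$ is negative on $(s_0,s_1)$. Off the poles it is subharmonic
with bounded Riesz mass, so its flux through each level set is bounded. By the
coarea formula,
\begin{equation}\label{energy}
\int_{\{0<u<l\}}|\nabla u|^2\le Cl\qquad(l>0).
\end{equation}

For $s\in(s_0,s_1)$ let $d_s=\min(s-s_0,s_1-s)$, and let $\Omega$ be the union
of the discs $B(s,d_s/2)$. Suppose that $u>l>0$ somewhere in $B(s,d_s/2)$. By
the maximum principle, each concentric circle of radius between $d_s/2$ and
$d_s$ contains a point where $u>l$. It also contains a real point, where $u<0$.
The integral in \eqref{energy} is then $\gtrsim l^2$. It follows that
$u\le C$ on $\Omega$.

\emph{Step 2: harmonic measure.} Take a regular value
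$l\in[\gamma L,2\gamma L-1]$ of $u$. Let $Y$ be the component of $\{u<l\}$ that
contains $\Omega$. Then $\Gamma(Y)\subset V(t^{-2\gamma})$. Each component of
$\mathcal X\setminus Y$ contains a pole, so the Euler characteristic of $Y$ is
bounded. Let $D_0=\bar B(a',t^{10})\subset\Omega$ and $Y'=Y\setminus D_0$. Let
$\omega$ be harmonic in $Y'$, equal to $1$ on $D_0$ and to $0$ on $\partial Y$.
We claim that
\begin{equation}\label{harm}
\omega(b')\ge2c
\end{equation}
for a constant $c>0$.

Since $\omega$ is positive and superharmonic in $Y$, integration by parts gives
$\int\chi^2|\nabla\log\omega|^2\le4\int|\nabla\chi|^2$ for Lipschitz $\chi$
with compact support in $Y$. Take $\chi=\min(1,(2-4u/l)^+)$. By \eqref{energy},
$$\int_\Omega|\nabla\log\omega|^2\le C/L .$$
For $s\in[a',b']$ let $\varrho(s)=\frac12\min(s-a'+t^{10},s_1-s)$. Let $m(s)$
be the mean of $\log\omega$ on $B_s=B(s,\varrho(s))\subset\Omega$. Then
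$|m'|^2\lesssim\varrho^{-2}\int_{B_s}|\nabla\log\omega|^2$. We also have
$\int ds/\varrho\lesssim L$, and $\int_{\{s:\,\zeta\in B_s\}}ds/\varrho\lesssim1$
for each $\zeta$. By the Cauchy--Schwarz inequality,
$$|m(b')-m(a')|^2\lesssim L\int_\Omega|\nabla\log\omega|^2\le C .$$
Now $m(a')=0$, and $\log\omega(b')\ge m(b')$ by superharmonicity. This proves
\eqref{harm}.

By Cauchy's estimate in $\Omega$, $|\Gamma-\Gamma(a')|\lesssim t^7$ on $D_0$.
On $Y$ it is at most $2/t$. The two-constants theorem gives
\begin{equation}\label{near}
|\Gamma-\Gamma(a')|\lesssim t^3\quad\text{where }\omega\ge\tfrac12 .
\end{equation}

\emph{Step 3: truncation of the universal covering.} Let $\Phi:\Delta\to Y'$ be
a universal covering with $\Phi(0)=b'$. We use the following classical facts
about the interior of a compact bordered surface; see \cite{Be,Ts}. In its
Poincar\'e metric, $Y'$ consists of a compact convex core $\mathcal C$, whose
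area is $-2\pi$ times the Euler characteristic, and one funnel for each
boundary curve. The funnels lift to disjoint hyperbolic half planes $Q_i$.
Their boundary arcs $I_i\subset\partial\Delta$ are disjoint and have total
measure $1$. The function $\omega\circ\Phi$ is the harmonic measure of the
union $E$ of the arcs over $\partial D_0$. The Green function $\mathcal G$ of
$Y'$ with pole $b'$ is the sum of $\log(1/|\tau|)$ over the fibers of $\Phi$.

By \eqref{harm}, $E$ has measure $\ge2c$. The holomorphic function $t(s-b')/2$
is bounded by $1$ on $Y'$, so $\mathcal G\le\log(2/(t|s-b'|))$. By the maximum
principle, $\mathcal G\lesssim L$ outside $B(b',t^3/4)$. Inside this disc the
Poincar\'e metric is $\lesssim|ds|/t^3$. Hence, with hyperbolic area,
$$\int_{\Phi^{-1}(\mathcal C)}\log\frac1{|\tau|}\,dA
=\int_{\mathcal C}\mathcal G\,dA\lesssim L .$$
Let $\theta(\sigma)$ be the measure of the set of $\tau\in\partial\Delta$ with
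$\Phi(\tau\tanh\frac\sigma2)\in\mathcal C$. The left side equals
$2\pi\int_0^\infty\theta(\sigma)\sinh\sigma\log\coth\frac\sigma2\,d\sigma$,
which is $\gtrsim\int_1^\infty\theta$. So $\theta(\sigma)\lesssim1/L$ for some
$\sigma\in[L^2,2L^2]$. Put $r=\tanh\frac\sigma2$; then $1-r\ge\exp(-2L^2)$.

Let $\tau\in E$ and $r\tau\in Q_i$. If $0\notin Q_i$, then $\tau\in\bar I_i$.
If $0\in Q_i$, which happens for at most one $i$, then $\tau$ is within
$O(1-r)$ of $I_i$, because the harmonic measure of $I_i$ exceeds $\frac12$ in
$Q_i$. Thus, outside a set of $\tau$ of measure $O(1-r)$, we have
$I_i\subset E$, and so $\omega(\Phi(r\tau))\ge\frac12$. For small $t$ this
inequality therefore holds on a set of measure $\ge c$.

The disc $\beta(\tau)=\Gamma(\Phi(r\tau))$ has all the required properties, by
\eqref{near} and Cauchy's estimate.
\end{proof}

\section{End of proof of Theorem~\ref{main}}
We may assume $\alpha\le1$. By Cauchy's estimate in a Stolz angle, the disc
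$A(1-\varrho(1-\tau)^{1/2})$ is $\frac\alpha2$-small when $\varrho$ is small.
By \eqref{interior}, after renaming, we may suppose that $A$ is $\alpha$-small
and that $q=A(-1)$.

Let $N=\lceil1/\gamma\rceil$, and let $D$ be the dimension of the space
$\mathcal P$ of holomorphic polynomials of degree $\le N$ on $\C^n$. Take
$J$ and $c$ from Proposition~\ref{alg}. Then choose $R$ so large that
\begin{equation}\label{R}
\frac{2J\log(1/c)}{\alpha R}\le\frac\gamma4 .
\end{equation}
The regularity $k$ will be chosen in terms of $R$. It is essential that $N$
does not depend on $R$.

Put $a(\sigma)=A(1-e^{-\sigma})$ for $|\Im\sigma|<1$ and large $\Re\sigma$, so
that $|a(\sigma)|\lesssim e^{-\alpha\Re\sigma}$. Let
$$\sigma_i=-\log(2t-t^2)+iR,\qquad E_i=a([\sigma_i,\sigma_{i+1}]),\qquad i\ge0 .$$

\begin{Lem}\label{polar}
There is $k=k(\alpha,n)$ with the following property. If $M$ is $C^k$ and $t$
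is small, then for every $i$ there is a polynomial map $P:\C^n\to\C^D$ of
degree $\le N$ such that $E_i\subset V(1)$ and
$$|Z|\le t^{4\gamma},\quad|\rho(Z)|\le t^2\qquad\text{on }V(t^{-2\gamma}).$$
\end{Lem}
\begin{proof}
Let $\rho_m(Z,\bar Z)$ be the Taylor polynomial of degree $m$ at $0$ of a
component of $\rho$. Let $\mathcal R$ be the rectangle
$\sigma_i-1<\Re\sigma<\sigma_{i+1}+1$, $|\Im\sigma|<1$. The function
$\rho_k\big(a(\sigma),\overline{a(\bar\sigma')}\big)$ is holomorphic and bounded
on $\mathcal R\times\mathcal R$. On the set $\sigma'=\bar\sigma$ it is
$O(t^{\alpha k})$, because $\rho\circ a=0$. This set is maximally totally real,
hence not pluripolar. By the two-constants theorem \cite[\S4.5]{Kl}, the
function is $O(t^{\vartheta\alpha k})$ on $[\sigma_i,\sigma_{i+1}]^2$, where
$\vartheta>0$ depends only on $R$. Choose $k\ge N$ with
$\vartheta\alpha k\ge3$. The terms of degree $>N$ are $O(t^{\alpha N})$. Hence,
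uniformly in $i$,
\begin{equation}\label{pol}
|\rho_N(Z,\bar Z')|\lesssim t^3\qquad(Z,Z'\in E_i).
\end{equation}

On $\mathcal P$ consider the norm $\|Q\|=\max(\max_{E_i}|Q|,\,t^3|Q|_0)$, where
$|Q|_0$ is the largest modulus of a coefficient of $Q$. By Auerbach's lemma
there is a basis $P_1,\dots,P_D$ of unit vectors in which the coordinates of
every $Q$ are bounded by $\|Q\|$. Let $P=D^{-1/2}(P_1,\dots,P_D)$. Then
$E_i\subset V(1)$, and
\begin{equation}\label{remez}
|Q(Z)|\le Dt^{-2\gamma}\|Q\|\qquad(Q\in\mathcal P,\ Z\in V(t^{-2\gamma})).
\end{equation}

Fix $Z\in V(t^{-2\gamma})$. Applied to the coordinate functions, \eqref{remez}
gives $|Z|\lesssim t^{6\gamma}$. Applied to $\rho_N(\cdot,\bar Z')$ with
$Z'\in E_i$, it gives $|\rho_N(Z,\bar Z')|\lesssim t^{3-2\gamma}$, by
\eqref{pol}. Applied then to the polynomial
$Z'\mapsto\overline{\rho_N(Z,\bar Z')}$, it gives
$|\rho_N(Z,\bar Z)|\lesssim t^{3-4\gamma}$. The Taylor remainder is
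$O(t^{6\gamma N})=O(t^6)$. Since $4\gamma\le\frac12$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $M'$ and $\eta$ be given. Apply Proposition~\ref{first} with
$B_t(\tau)=A((1-t)\tau)$. We obtain a bump with center $\ul a(\sigma_0)$, radius
$t^{1-\gamma}$, height $c_0t$, error $O(t^{1+\gamma})$ and slope $O(1/t)$.

Let $m=\lceil2L/(\alpha R)\rceil$, so that $|a(\sigma_m)|\lesssim t^2$. For each
$i<m$, Lemma~\ref{polar} and Proposition~\ref{alg} give $J$ discs leading from
$a(\sigma_i)$ to $a(\sigma_{i+1})$. We apply Proposition~\ref{move} to these
$mJ=O(L)$ discs in turn. Each of them is within $2t^2$ of the preceding center
on a set of measure $\ge c$. Over all the steps, the radius decreases by
$O(Lt^{1-\gamma/2})$, the error increases by $O(Lt^{1+2\gamma})$, and the slope
is multiplied by $\exp O(L^3)$. So the hypotheses of Proposition~\ref{move}
hold at every step when $t$ is small.

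The last bump has center within $O(t^2)$ of $0$, radius at least
$\frac12t^{1-\gamma}$ and error $O(t^{1+\gamma})$. By \eqref{R} its height is
$$c_0t\,c^{mJ}\gtrsim t^{1+\gamma/4}.$$
Its restriction to $B(0,\frac14t^{1-\gamma})$ satisfies the hypotheses of
Proposition~\ref{final}. Thus $\hat K$ contains an extension $M''$ at $0$ with
direction within $2\eta$ of $\Pi_Av$. Lemma~\ref{BT} completes the proof.
\end{proof}

\section{Discs which are not propagators}
We now prove Theorem~\ref{sharp}. The auxiliary notation of this section is
independent of the preceding ones. As in the examples of \cite{BP} and
\cite{P}, the obstruction is a pseudoconvex set that contains a neighborhood
of the open disc and has the vertex in its boundary.

\begin{Lem}\label{crit}
Let $u$ be continuous and plurisubharmonic near the ball $|w|\le r$. Let
$h\ge u$ be $C^2$, with $u(0)=h(0)=0$. Let $w(\tau)$ be a disc in $\{|w|<r\}$
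with $w(1)=0$, such that $u<0=h$ on $w(\Delta)$. Then the conclusion of
Theorem~\ref{sharp} holds for $M=\{y=h(w),\ |Z|<r\}$ and $A=(0,w(\cdot))$.
\end{Lem}
\begin{proof}
The set $K=\{y\ge u(w),\ |Z|\le r\}$ is polynomially convex and contains $M$.
Its interior contains $A(\Delta)$ and the upper side of $M$. Let $P(K)$ be the
uniform closure of the polynomials on $K$. Suppose that every $f\in P(K)$
extends to the lower side at $0$, and hence to a neighborhood of $0$. The set
of $f$ such that $f|_M$ has an extension to $B(0,1/j)$ bounded by $j$ is
closed. By Baire's theorem it has interior for some $j$. Since $M$ is a
uniqueness set, $\sup_{B(0,1/j)}|Q|\le C\sup_K|Q|$ for all polynomials $Q$.
Taking powers of $Q$ gives $B(0,1/j)\subset K$, which is false.
\end{proof}

\subsection{Sectors and cusps: proof of (i) and (ii)}
In case (i) let $F(w)=w^m$ on the slit plane, with real $m\in(k,1/\alpha)$.
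In case (ii) let
$$F(w)=w^4\prod_{j\ge1}\frac w{w+r_j},\qquad\Re w>0,$$
where the $r_j>0$ satisfy $1+r_j/\mathfrak m(s)\le(4/s)^{2^{-j-2}}$ for all
$s\in(0,2]$. The hypothesis on $\mathfrak m$ allows this choice, and it forces
$\sum r_j<\infty$. The derivative of $\log F$ with respect to $\log w$ has real
part $\ge4$. So in both cases $\log F$ is injective, and its image contains the
strip $|\Im\log F|<2\pi$. We write $\arg F=\Im\log F$.

Put $u=-\Re F$ where $|\arg F|\le\frac{3\pi}2$, and $u=0$ elsewhere. Near
$|\arg F|=\frac{3\pi}2$ we have $u=\max(-\Re F,0)$, and $u$ is continuous at
$0$. So $u$ is subharmonic in $\C$. For $\vartheta<\frac\pi2$ let $\chi$ be a
cutoff supported in $(-\frac{7\pi}4,\frac{7\pi}4)$, equal to $0$ on
$[-\vartheta,\vartheta]$ and to $1$ where
$\frac\pi2\le|\cdot|\le\frac{3\pi}2$. Let $h=|F|\chi(\arg F)$, extended by
$0$. Then $h\ge u$, and $u<0=h$ where $|\arg F|\le\vartheta$.

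In case (i), $h$ is homogeneous of degree $m>k$, so it is $C^k$. Apply
Lemma~\ref{crit} with $\vartheta=m\alpha\pi/2$ and $w(\tau)=(1-\tau)^\alpha$.

In case (ii), $F$ vanishes to infinite order at $0$, and the derivatives of
$\log F$ grow polynomially there. So $h$ is $C^\infty$. By the choice of the
$r_j$,
$$F(\mathfrak m(s))\ge\mathfrak m(s)^4(s/4)^{1/4}\ge cs^{1/2}$$
for some $c>0$. Take $\vartheta=\frac\pi4$, and define $w(\tau)$ by
$\log F(w(\tau))=\log c+\frac12\log(1-\tau)$. The function $F$ increases on
$\R^+$, and $F(|w|)\le|F(w)|$. Hence $|w(\tau)|\le\mathfrak m(|1-\tau|)$, and
Lemma~\ref{crit} applies. \qed

\subsection{A staircase: proof of (iii)}
We first construct an infinite chain of complex curves along which propagation
fails. Then we follow the chain by a single disc.

Fix $\lambda\in(0,1)$ with $5(\lambda^{-32}-1)<e^{-1}-e^{-2}$. We work in a
small ball of $\C^3$, with $w=(w_1,w_2,w_3)$, and set
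\begin{gather*}
\xi_1=w_1-\lambda w_2,\qquad\xi_2=w_1-w_2,\qquad\tilde w_3=w_3-\xi_1\xi_2,\\
R=|w_3\tilde w_3|^2(1+|w|^2),\\
h_0=R+\big(|w_3|^2+(\Im w_2)^2\big)\big(|\tilde w_3|^2+(\Im w_1)^2\big).
\end{gather*}
For $s>0$ the polynomial $h_0\ge0$ vanishes on the curves
$\mathcal H_s=\{w_3=0,\,w_2=s\}$ and $\mathcal V_s=\{\tilde w_3=0,\,w_1=s\}$.
Let $\chi_0$ be a cutoff equal to $1$ on $[0,\frac14]$ and to $0$ on
$[\frac12,\infty)$.

\begin{Lem}\label{stair}
Near $0$ there is a continuous plurisubharmonic function $u\le h_0$, with
$u(0)=0$, such that $u\le-s^{32}/4$ within distance $s^{20}$ of
$\mathcal H_s\cup\mathcal V_s$, for all small $s>0$.
\end{Lem}
\begin{proof}
For $0<|\Theta|<1/e$ and $0<|\xi|<1$, put $a=\log|\xi|$, $b=-\log|\Theta|$,
$\varsigma=a/b$, and
$$U(\Theta,\xi)=|\Theta|^{32}(1+e^{\varsigma})-3\Re\Theta^{32}.$$
The Hessian of $e^{-32b}(1+e^\varsigma)$ in $(a,b)$ is $e^{-32b}$ times
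$$32^2db^2+e^\varsigma\big[(d\varsigma-(32+b^{-1})db)^2
-(64b^{-1}+b^{-2})db^2\big],$$
which is nonnegative. So $U$ is plurisubharmonic. Also
$U\le-|\Theta|^{32}/2$ in a conic neighborhood of the real $\Theta$-axis.

Let $\mathcal N_1=\{|w_3|<|w_2|^5\}$, $\mathcal N_2=\{|\tilde w_3|<|w_1|^5\}$
and $\mathcal N=\mathcal N_1\cup\mathcal N_2$. Write $\theta=|w_2|$ on
$\mathcal N_1$ and $\theta=|w_1|$ on $\mathcal N_2$. Note that
$\max|\xi_i|\gtrsim|w_1|+|w_2|$. On $\mathcal N_1\cap\mathcal N_2$, one $\xi_i$
is therefore $O(\theta^4)$, and the two values of $\theta$ are comparable. So
the ambiguity of $\theta$ is harmless below. Put
$$\Theta_1=w_2+\frac{w_3}{\xi_1}=w_1+\frac{\tilde w_3}{\xi_1},\qquad
\Theta_2=w_2+\frac{w_3}{\lambda\xi_2}
=\frac{w_1}\lambda+\frac{\tilde w_3}{\lambda\xi_2},$$
and define $u_i=U(\Theta_i,\xi_i)$ on $\mathcal N\cap\{|\xi_i|>\theta^3\}$.
There, up to $O(\theta^2)$, the pair $(\Theta_1,\Theta_2)$ equals $(w_2,w_2)$ on
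$\mathcal N_1$ and $(w_1,w_1/\lambda)$ on $\mathcal N_2$.

Suppose $\theta^3<|\xi_i|<\theta^2$, and let $j$ be the other index. Then
$|\xi_j|$ is comparable to $\theta$. So $\varsigma\le-2+o(1)$ in $u_i$, while
$\varsigma=-1+o(1)$ in $u_j$. By the choice of $\lambda$ we get $u_j>u_i$.
Hence the maximum $u_0$ of those $u_i$ that are defined is continuous and
plurisubharmonic on $\mathcal N$. Put
$$\chi=1-\Big(1-\chi_0\big(|w_3|/|w_2|^5\big)\Big)
\Big(1-\chi_0\big(|\tilde w_3|/|w_1|^5\big)\Big),$$
and let $u=R+\chi u_0$ on $\mathcal N$ and $u=R$ elsewhere.

For $j\le2$, the derivatives of order $j$ of $u_i$ are $O(\theta^{32-4j})$, and
those of $\chi$ are $O(\theta^{-5j})$. So the Levi form of $\chi u_i$ is
$O(\theta^{22})$. Consider a point of $\mathcal N$ where $\chi$ is not locally
$1$. There $|w_3|\ge|w_2|^5/4$ and $|\tilde w_3|\ge|w_1|^5/4$. Moreover
$|w_3-\tilde w_3|\gtrsim\theta^2$ if $|w_1/w_2|\notin[\frac14,4]$. Thus
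$|w_3\tilde w_3|\gtrsim\theta^{10}$, and the Levi form of $R$ is
$\gtrsim\theta^{20}$ in every direction. It follows that $u$ is
plurisubharmonic off the curves $\mathcal H_0$ and $\mathcal V_0$. It is
continuous across them, because $\theta\to0$ there. So $u$ is plurisubharmonic,
and $u(0)=0$.

At a point of $\mathcal N_1$ where $u_0>0$ we have $|\Im w_2|\gtrsim\theta$.
Either $|\tilde w_3|\ge\theta^3$, or some $\xi_i$ is $O(\theta^2)$ and then
$|\Im w_1|\gtrsim\theta$. In both cases $h_0-R\gtrsim\theta^8$, while
$u_0=O(\theta^{32})$. The same argument works on $\mathcal N_2$. So $u\le h_0$.
Finally, within $s^{20}$ of $\mathcal H_s\cup\mathcal V_s$ we have $\chi=1$,
$R=O(s^{40})$ and $u_0\le-s^{32}/3$.
\end{proof}

Let $n_{2i}=(\lambda^i,\lambda^i,0)$, $n_{2i+1}=(\lambda^{i+1},\lambda^i,0)$ and
$\theta_j=\lambda^{j/2}=e^{-\beta j}$. The points $n_j$ and $n_{j+1}$ lie on
one curve $\mathcal H_s$ or $\mathcal V_s$, with $s$ comparable to $\theta_j$.
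Parametrize it by a polynomial map $c_j$ of degree $\le2$, with coefficients
$O(\theta_j)$, such that $c_j(0)=n_j$ and $c_j(1)=n_{j+1}$.

Define $\ell$ by $e^{\ell/3}=64\cdot23k$. On the strip $|\Im\sigma|\le1$ let
$$E_j(\sigma)=I_j^{-1}\int_{-\infty}^{\sigma-j\ell}
\theta_j^{(\cosh\zeta-1)/8}\,d\zeta,$$
where $I_j$ is the same integral over $\R$ and is comparable to $j^{-1/2}$. In
the strip, $\Re\cosh\zeta\ge\frac12\cosh\Re\zeta$. So for $j\ge j_0$, with
$x=\Re\sigma-j\ell$,
$$|E_j|\le\theta_j^{-1/8},\qquad\text{and}\qquad
|E_j-1_{\{x>0\}}|\le\theta_j^{-1/8+(\cosh x)/16}\ \text{ if }|x|\ge1 .$$
Put
$$\mathbf w(\sigma)=\sum_{i\ge j_0}\big(c_i(E_i(\sigma))-n_{i+1}\big).$$
Suppose $|\Re\sigma-j\ell|\le2\ell/3$ and $m=|i-j|\ge1$. We have $i(m+1)\ge j$
and $\cosh((m-\frac23)\ell)\ge\frac14e^{\ell/3}m(m+1)$. Hence the $i$-th term
is within $O(\theta_j^{23km})$ of $0$ if $i<j$, and of $n_i-n_{i+1}$ if $i>j$.
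Summing over $i$,
\begin{equation}\label{follow}
\mathbf w=c_j(E_j)+O(\theta_j^{23k}),\qquad|\mathbf w|\lesssim\theta_j^{3/4}.
\end{equation}
Since $h_0\circ c_j=0$, Cauchy's estimates show that $g=h_0\circ\mathbf w$ and
each of its derivatives are $O(\theta_j^{23k})$ for $|\Re\sigma-j\ell|\le\ell/2$
and $|\Im\sigma|\le\frac34$.

Introduce a fourth variable $w_0=e^{-\beta\sigma/\ell}$. It determines $\sigma$
in the strip, and $|w_0|$ is comparable to $\theta_j$ in the region just
considered. For large $x_1$, let $\chi_1$ be a cutoff with bounded derivatives,
supported in $\{\Re\sigma>x_1-1,\ |\Im\sigma|<\frac34\}$ and equal to $1$ on
$\{\Re\sigma\ge x_1,\ |\Im\sigma|\le\frac12\}$. Define
$$h(w_0,w)=h_0(w)-g(\sigma)\,\chi_1(\sigma)\,
\chi_0\big(|w-\mathbf w(\sigma)|/|w_0|^{21}\big),$$
where the correction term is $0$ for all other values of $w_0$. The correction
is $O(|w_0|^{23k})$, and each differentiation costs at most a factor
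$|w_0|^{-22}$. So $h$ is $C^k$. On the support of the correction,
$u(w)\le-c|w_0|^{32}$ for some $c>0$, by \eqref{follow} and Lemma~\ref{stair}.
Since $23k>32$, we have $h\ge u$ everywhere.

Finally put $\sigma=x_1+\frac14\log\frac2{1-\tau}$. This gives a disc
$(w_0,\mathbf w)$ on whose interior $u<0=h$. By \eqref{follow} it is
$O(|1-\tau|^{3\beta/(16\ell)})$. Here $\beta$ is an absolute constant and
$\ell=O(\log k)$. Lemma~\ref{crit} completes the proof. \qed

\end{document}
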